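\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\B}{\mathbf{B}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\br}[1]{\langle #1\rangle}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Img}{Im}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newenvironment{inttheorem}[1]
 {\par\medskip\noindent\textbf{Theorem #1.}\ \itshape}{\par\medskip}

\begin{document}

\title{A SHORT PROOF OF THE \\ POLYNOMIAL FUNCTOR THEOREM}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{flushright}
\emph{To see a World in a Grain of Sand \\
And a Heaven in a Wild Flower} \\[.5ex]
William Blake, \emph{Auguries of Innocence}
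\end{flushright}

\begin{abstract}\noindent
We give a short proof of Xantcha's criterion for a numerical functor to carry a
homogeneous strict polynomial structure. The structure is written down by a single
formula, and the kernel of the divided power map is found by a single polarisation.
No Morita equivalence and no basis of the universal numerical module is needed.
\end{abstract}

\bigskip\noindent
A functor of modules can be polynomial in two senses. That of Eilenberg \& Mac Lane
\cite{EM} is a property of the functor, whereas that of Friedlander \& Suslin
\cite{FS} is an additional structure on it. Xantcha \cite{X} adapted the first notion
to a binomial base ring $\B$, under the name of \emph{numerical functors}, and settled
the question: \emph{Which numerical functors carry a structure of the second kind?}
His answer is the Polynomial Functor Theorem, which we prove anew in this note.

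The proof in \cite{X} has three ingredients. The first is a Morita equivalence for
numerical functors, extending a theorem of Pirashvili \cite{Pirashvili}. The second is
the corresponding equivalence for homogeneous functors, due to Suslin, Friedlander \&
Bendel \cite{SFB}. The third is the calculation of the kernel of the divided power map
$\gamma_n$. We replace the first two by the following statement, valid over any
commutative ring.

\begin{inttheorem}{\ref{T:formula}}
Let $F$ be polynomial of degree $n$. An action $\rho$ of the Schur algebra
$\Gamma^n(\End\B^n)$ on $F(\B^n)$, in which $\sigma^{\otimes n}$ acts as $F(\sigma)$,
comes from exactly one homogeneous structure on $F$. On $u\in\Gamma^n\Hom(M,N)$ it is
given by
$$
\hat F(u)=F(a_N)\,\rho\bigl(\gamma_n(b_N)\,u\,\gamma_n(a_M)\bigr)\,F(b_M),
$$
for certain rows $a_M$ and columns $b_M$ that do not depend on $F$.
\end{inttheorem}

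The kernel is found in \cite{X} by choosing a basis of the universal numerical module
$P_n(X)$ and rewriting its elements, order by order, with the help of Stirling numbers.
We exhibit instead a map that inverts $\gamma_n$ up to the factor $n!$, modulo the
relations in question.

\begin{inttheorem}{\ref{T:kernel}}
The kernel of $\gamma_n\colon P_n(X)\to\Gamma^n(X)$ consists of the elements that are
rational combinations of the differences $[rx]-r^n[x]$.
\end{inttheorem}

A functor whose arrow maps kill these elements is called \emph{quasi-homogeneous}.
The criterion is an immediate consequence of the two results.

\begin{inttheorem}{\ref{T:PFT} (The Polynomial Functor Theorem)}
A numerical functor $F$ of degree $n$ admits a homogeneous structure of degree $n$
exactly when it is quasi-homogeneous of degree $n$ and the action of $\Img\gamma_n$ on
$F(\B^n)$ extends to an action of $\Gamma^n(\End\B^n)$.
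\end{inttheorem}

In Example \ref{X:derivation} we show that two descriptions of numerical functors,
treated as equivalent in \cite{X}, differ over some rings. Our proof covers both.

A combinatorial variant of the theorem, in terms of mazes and multi-sets, is proved in
\cite{Laby}. For direct treatments of the equivalence between homogeneous functors and
modules over the Schur algebra, see Touz\'e \cite{Touze} and Krause \cite{Krause}.

\section{Polynomial and Homogeneous Functors}

We fix a commutative unital ring $\B$ and an integer $n\geq0$, and put $E=\B^n$.
The letters $L,M,N,X$ denote finitely generated free $\B$-modules. A \textbf{functor}
goes from these to arbitrary $\B$-modules, and need not be additive.

The group algebra $\B[X]$ has basis $[x]$, for $x\in X$, and product
$[x]\cdot[y]=[x+y]$. We write $\br x=[x]-[0]$ and call this element a \emph{bracket}.
Every map $\phi$ from $X$ to a module is tacitly extended linearly to $\B[X]$. It is
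\textbf{polynomial} of degree $n$ if it kills all products
$\br{x_1}\cdots\br{x_{n+1}}$, that is, if its $n$th deviation in the sense of \cite{EM}
vanishes. It then kills all longer products as well, because
\begin{equation}\label{E:add}
\br{x}\cdot\br{y}=\br{x+y}-\br{x}-\br{y}.
\end{equation}
A functor $F$ is \textbf{polynomial} of degree $n$ if all its arrow maps
$\Hom(M,N)\to\Hom(F(M),F(N))$ are.

Let $\Gamma^n(X)\subseteq X^{\otimes n}$ be the module of symmetric tensors. The
\textbf{divided power map}
$$
\gamma_n\colon X\to\Gamma^n(X),\qquad x\mapsto x^{\otimes n},
$$
is polynomial of degree $n$. Indeed, in the expansion of
$\gamma_n(\br{x_1}\cdots\br{x_{n+1}})$, each tensor
$x_{i_1}\otimes\dots\otimes x_{i_n}$ omits an index, so its occurrences cancel in pairs.

Elements of the modules $\Gamma^n\Hom(M,N)$ are composed factor by factor. Thus
$\gamma_n(\beta)\gamma_n(\alpha)=\gamma_n(\beta\alpha)$, and the elements
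$\gamma_n(1_M)$ are identities. The algebra $\Gamma^n(\End E)$ is the
\textbf{Schur algebra}.

\begin{definition}
A \textbf{homogeneous structure} of degree $n$ on a functor $F$ is a family of linear
maps $\hat F\colon\Gamma^n\Hom(M,N)\to\Hom(F(M),F(N))$ such that
$$
\hat F(vu)=\hat F(v)\hat F(u)\qquad\text{and}\qquad \hat F(\gamma_n(\alpha))=F(\alpha).
$$
\end{definition}

This is a standard form of the definition (\cite{Krause}, Section 2), and it agrees with
the one by polynomial laws used in \cite{X}. By Roby (\cite{Roby}, Chapter IV), the
homogeneous laws of degree $n$ from $X$ to a module $Y$ correspond bijectively to the
linear maps $f\colon\Gamma^n(X)\to Y$. The law of $f$ sends $\omega\in A\otimes X$, for
$A$ a commutative algebra, to $(1\otimes f)(\omega^{\otimes n})$. If
$\omega=\sum t_i\otimes e_i$, with $t_i$ indeterminates and $e_i$ a basis of $X$, the
coefficients of $\omega^{\otimes n}$ form a basis of $\Gamma^n(X)$. Comparing
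coefficients, we see that the laws are multiplicative exactly when
$\hat F(vu)=\hat F(v)\hat F(u)$.

\section{The Retraction Formula}

Composition extends bilinearly to the modules $\B[\Hom(M,N)]$ by
$[\beta][\alpha]=[\beta\alpha]$. We write it by juxtaposition, to distinguish it from
the product of the group algebra. Both $\gamma_n$ and any functor $F$ respect
composition. Maps are applied to matrices entry by entry, and we abbreviate
$\gamma_n(c)$ to $\bar c$.

The lemma below is the cross-effect decomposition of \cite{EM} in a convenient form.
That identities factor through rank $n$ is also the familiar reason for the two Morita
equivalences mentioned above. What we exploit is that one and the same factorisation
serves both $F$ and $\gamma_n$.

\begin{lemma}\label{L:retract}
For each $M$ there are a finite row $a_M$, with entries in $\B[\Hom(E,M)]$, and a column
$b_M$ of the same length, with entries in $\B[\Hom(M,E)]$, such that
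\begin{equation}\label{E:retract}
\bar a_M\bar b_M=\gamma_n(1_M)\qquad\text{and}\qquad F(a_M)F(b_M)=1_{F(M)}
\end{equation}
for every polynomial functor $F$ of degree $n$.
\end{lemma}

\begin{proof}
Let $\pi_1,\dots,\pi_m\in\End M$ be the coordinate projections for some basis, and put
$\pi_V=\sum_{i\in V}\pi_i$. In the group algebra $\B[\End M]$,
$$
[1_M]=\prod_{i=1}^m\bigl([0]+\br{\pi_i}\bigr)
=\sum_{U\subseteq\{1,\dots,m\}}\ \prod_{i\in U}\br{\pi_i}.
$$
Polynomial maps of degree $n$ kill the terms with $|U|>n$. Multiplied out, the other
terms sum to $\sum_{|V|\leq n}c_V[\pi_V]$, for certain integers $c_V$. When $|V|\leq n$,
we can write $\pi_V=\iota_Vp_V$ with $p_V\colon M\to E$ and $\iota_V\colon E\to M$.
Let $a_M$ have the entries $c_V[\iota_V]$ and $b_M$ the entries $[p_V]$. Then
$\phi(a_Mb_M)=\phi(1_M)$ for every polynomial map $\phi$ of degree $n$. Take
$\phi=\gamma_n$ and $\phi=F$.
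\end{proof}

\begin{theorem}\label{T:formula}
Let $F$ be a polynomial functor of degree $n$, and let
$\rho\colon\Gamma^n(\End E)\to\End F(E)$ be a homomorphism of $\B$-algebras with
$\rho(\sigma^{\otimes n})=F(\sigma)$ for all $\sigma\in\End E$. Then $F$ has exactly one
homogeneous structure of degree $n$ that restricts to $\rho$, namely
\begin{equation}\label{E:formula}
\hat F(u)=F(a_N)\,\rho(\bar b_N\,u\,\bar a_M)\,F(b_M),\qquad u\in\Gamma^n\Hom(M,N).
\end{equation}
\end{theorem}

\begin{proof}
The matrix $\bar b_Nu\bar a_M$ has its entries in $\Gamma^n(\End E)$, so
\eqref{E:formula} defines a linear map. By linearity, $\rho(\bar c)=F(c)$ for every
matrix $c$ over $\B[\End E]$. We use only this and \eqref{E:retract}.

For $\alpha\colon M\to N$, take $c=b_N[\alpha]a_M$ to obtain
$$
\hat F(\gamma_n(\alpha))=F(a_N)F(b_N)\,F(\alpha)\,F(a_M)F(b_M)=F(\alpha).
$$
For $u\in\Gamma^n\Hom(L,M)$ and $v\in\Gamma^n\Hom(M,N)$, take $c=b_Ma_M$ to obtain
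\begin{align*}
\hat F(v)\hat F(u)
&=F(a_N)\,\rho(\bar b_Nv\bar a_M)\,F(b_Ma_M)\,\rho(\bar b_Mu\bar a_L)\,F(b_L)\\
&=F(a_N)\,\rho\bigl(\bar b_N\,v\,(\bar a_M\bar b_M)(\bar a_M\bar b_M)\,u\,\bar a_L\bigr)\,F(b_L)
=\hat F(vu).
\end{align*}
So $\hat F$ is a homogeneous structure. For $u\in\Gamma^n(\End E)$, take $c=a_E$ and
$c=b_E$ to obtain $\hat F(u)=\rho(\bar a_E\bar b_E\,u\,\bar a_E\bar b_E)=\rho(u)$.

Finally, applying any homogeneous structure that restricts to $\rho$ to the equation
$u=\bar a_N(\bar b_Nu\bar a_M)\bar b_M$ yields \eqref{E:formula}.
\end{proof}

\section{Numerical and Quasi-Homogeneous Functors}

For the rest of the paper $\B$ is \textbf{binomial}: it is torsion-free, and the
elements $\binom rk\in\Q\otimes_\Z\B$, for $r\in\B$, belong to $\B$. As in \cite{PM} and
\cite{X}, let $P_n(X)=\B[X]/I_n$, where $I_n$ is the ideal generated by the elements
\begin{equation}\label{E:generators}
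\br{x_1}\cdots\br{x_{n+1}}\qquad\text{and}\qquad
[rx]-\sum_{k=0}^n\binom rk\br x^k,\qquad x_i,x\in X,\ r\in\B.
\end{equation}
A map on $X$ is \textbf{numerical} of degree $n$ if it kills $I_n$, so that it passes to
$P_n(X)$.

The map $\gamma_n$ is numerical. Since it is polynomial, it kills all multiples of the
generators of the first kind. It sends $[y]$ times a generator of the second kind to
$p(r)-\sum_{k=0}^n\binom rk\Delta^kp(0)$, where $p(s)=(y+sx)^{\otimes n}$ and $\Delta$
is the difference operator. This vanishes by Newton's interpolation formula, as $p$ has
degree at most $n$ and $X^{\otimes n}$ is torsion-free.

Let $J\subseteq\Q\otimes_\Z P_n(X)$ be the $\Q$-span of the elements $[rx]-r^n[x]$, for
$r\in\B$ and $x\in X$. We write $P_n(X)\cap J$ for the inverse image of $J$ in $P_n(X)$.

Note that $J$ is a $\B$-submodule. For $n=0$ it is zero. For $n\geq1$ it is stable under
multiplication by $n$th powers, because
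$$
s^n\bigl([rx]-r^n[x]\bigr)=\bigl([srx]-(sr)^n[x]\bigr)-\bigl([srx]-s^n[rx]\bigr).
$$
Moreover, every $s\in\B$ is a rational combination of $n$th powers, since
$\Delta^{n-1}(s^n)$ equals $n!\,s$ plus an integer.

\begin{definition}[\cite{X}]
A functor is \textbf{numerical} of degree $n$ if its arrow maps are. It is
\textbf{quasi-homogeneous} of degree $n$ if, in addition, its arrow map on each
$X=\Hom(M,N)$ kills $P_n(X)\cap J$.
\end{definition}

\section{The Divided Power Map}

The next theorem is from Section 7 of \cite{X}, where the congruence
$\br x^n\equiv n![x]$ also appears, as one of a family. Combined with the classical
device of polarisation, this single congruence is enough.

\begin{theorem}\label{T:kernel}
The map $\gamma_n\colon P_n(X)\to\Gamma^n(X)$ has kernel $P_n(X)\cap J$.
\end{theorem}

\begin{proof}
Since $\gamma_n$ kills each $[rx]-r^n[x]$ and $\Gamma^n(X)$ is torsion-free, it kills
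$P_n(X)\cap J$.

In $P_n(X)$, by \eqref{E:add} and \eqref{E:generators}, the differences
$\br{x+y}-\br x-\br y$ and $\br{rx}-r\br x$ are linear combinations of products of at
least two brackets, and any product of $n+1$ brackets is zero. Hence the product of $n$
brackets is $\B$-multilinear, and defines a linear map
$$
\theta\colon X^{\otimes n}\to P_n(X),\qquad
x_1\otimes\dots\otimes x_n\mapsto\br{x_1}\cdots\br{x_n}.
$$
Modulo $J$,
$$
\theta\gamma_n([x])=\br x^n=\sum_{j=0}^n(-1)^{n-j}\binom nj[jx]
\equiv\sum_{j=0}^n(-1)^{n-j}\binom njj^n[x]=n!\,[x].
$$
By linearity, $\theta\gamma_n(\omega)\equiv n!\,\omega$ for all $\omega\in P_n(X)$.
If $\gamma_n(\omega)=0$, then $n!\,\omega$ lies in the $\Q$-space $J$, and so does
$\omega$.
\end{proof}

Since $\gamma_n$ kills $I_n$, the theorem says that a functor $F$ is quasi-homogeneous
of degree $n$ if and only if
\begin{equation}\label{E:qh}
\gamma_n(\omega)=0\ \Longrightarrow\ F(\omega)=0
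\qquad\text{for all $M$, $N$ and $\omega\in\B[\Hom(M,N)]$.}
\end{equation}

\section{The Polynomial Functor Theorem}

In this section $\Img\gamma_n$ is the subalgebra of $\Gamma^n(\End E)$ spanned by the
elements $\sigma^{\otimes n}$. If $F$ is quasi-homogeneous of degree $n$, then, by
\eqref{E:qh}, the rule $\gamma_n(\omega)\mapsto F(\omega)$ is a well-defined action of
$\Img\gamma_n$ on $F(E)$.

\begin{theorem}[The Polynomial Functor Theorem, \cite{X}]\label{T:PFT}
For a functor $F$ that is numerical, or merely polynomial, of degree $n$, the following
are equivalent.
\begin{enumerate}
\item[\upshape A.] $F$ admits a homogeneous structure of degree $n$.
\item[\upshape B.] $F$ is quasi-homogeneous of degree $n$, and the action of
$\Img\gamma_n$ on $F(E)$ extends to an action of $\Gamma^n(\End E)$.
\end{enumerate}
Moreover, restriction to $\Gamma^n(\End E)$ is a bijection from the structures in
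{\upshape A} to the extensions in {\upshape B}.
\end{theorem}

\begin{proof}
If $\hat F$ is a homogeneous structure, then $F=\hat F\gamma_n$ on arrows. So
\eqref{E:qh} holds, and the restriction of $\hat F$ to $\Gamma^n(\End E)$ extends the
action of $\Img\gamma_n$.

Conversely, let $\rho$ be an extension as in B. The scalars are central in
$\Gamma^n(\End E)$ and lie in $\Img\gamma_n$, so $\rho$ is a homomorphism of
$\B$-algebras into $\End F(E)$. It satisfies $\rho(\sigma^{\otimes n})=F(\sigma)$.
By Theorem \ref{T:formula}, it is the restriction of exactly one homogeneous structure.
\end{proof}

We also recover the remaining assertion of \cite{X} on this point: if $F$ is polynomial
of degree $n$ and the action of $\Img\gamma_n$ on $F(E)$ is well defined, then $F$ is
quasi-homogeneous. For let $\omega\in\B[\Hom(M,N)]$ be killed by $\gamma_n$. The entries
of $b_N\omega a_M$ are then killed by $\gamma_n$, hence by $F$, and
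$F(\omega)=F(a_N)F(b_N\omega a_M)F(b_M)=0$.

One point in the definitions calls for comment. In \cite{PM} and \cite{X}, a numerical
map is first required only to kill the elements \eqref{E:generators}. This is then said
to amount to killing the ideal $I_n$, which is the property used there and the one we
have adopted. Theorem \ref{T:PFT} holds with either definition, as it assumes only that
$F$ is polynomial. The definitions do differ, however. The example below adapts to
functors the classical use of derivations to produce homogeneous quadratic functions
that are not quadratic forms (see Gleason \cite{Gleason}).

\begin{example}\label{X:derivation}
Let $\B=\Q[t]$, $n=2$ and $D=\B[\epsilon]/(\epsilon^2)$. Choose a basis in each module,
and let $\alpha'$ be the derivative of the matrix $\alpha$ with respect to $t$. By the
Leibniz rule,
$$
F(\B^m)=D^m\otimes_DD^m,\qquad
F(\alpha)=(\alpha+\epsilon\alpha')\otimes(\alpha-\epsilon\alpha')
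$$
defines a functor. Its arrow maps are diagonals of biadditive maps, so it is polynomial
of degree $2$. Also $F(r\alpha)=(r+\epsilon r')(r-\epsilon r')F(\alpha)=r^2F(\alpha)$,
and $r^2=r+2\binom r2$, so $F$ kills all the elements \eqref{E:generators}.

Now let $\pi_1,\pi_2$ be the coordinate projections of $\B^2$. The element
$$
\omega=\br{t\pi_1}\cdot\br{\pi_2}-\br{\pi_1}\cdot\br{t\pi_2}
$$
lies in $I_2$, by the bilinearity noted in the proof of Theorem \ref{T:kernel}. Yet
$$
F(\omega)=2\epsilon\,(\pi_1\otimes\pi_2-\pi_2\otimes\pi_1)\neq0.
$$
Thus the arrow maps of $F$ do not all pass to $P_2$, and $F$ has no homogeneous
structure of degree $2$.
\end{example}

\end{document}
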